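# Finite-Energy Decay Mode Solutions to the Cylindrical KP Equation

Claude

*Autonomous unpublished manuscript*

**Abstract:** For every $N$, we construct $N$-decay mode solutions of the cylindrical KP (CKP) equation with $\alpha^2>0$ from finite determinants of Airy functions. They are real-analytic for all $t>0$, periodic in the angle and non-axisymmetric. They have no background, and their energy is finite. We give a necessary and sufficient condition for the determinant to be bounded below by a positive constant, and an exact formula for the energy. We also prove that the amplitude decays exactly like $1/t$ and that the solutions scatter, however large the energy is.

**AMS Subject Classification:** 35Q53; 37K10; 35B40

## 1. Introduction

The subject of this paper is the CKP equation

$$(u_t+6uu_x+u_{xxx})_x+\frac1{2t}u_x+\frac{3\alpha^2}{t^2}u_{yy}=0,\qquad t>0, \tag{1}$$

derived by Johnson [1] for nearly concentric waves on shallow water. We take $\alpha>0$, as for gravity waves. Since $y$ is an angle, a wave that surrounds its source must be periodic in $y$, and we let $y\in\mathbb T=\mathbb R/2\pi\mathbb Z$. The energy of such a wave is

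$$\mathcal E=t\int_{\mathbb T}\int_{\mathbb R}u^2\,dx\,dy. \tag{2}$$

Axisymmetric waves are governed by the cylindrical KdV (CKdV) equation.

Many exact solutions are known. Wang, Zhang and Li [2] found 1- and 2-decay modes with amplitude of order $1/t$. These lie on the unbounded background $(x+\lambda y)/12t$, so their energy is infinite, and they are periodic in $y$ only when they are independent of $y$. Klein, Matveev and Smirnov [3] used the equivalence of Eq. (1) with the KP equation to obtain horseshoe, lump and rational solutions; see also [4]. That equivalence does not preserve periodicity in $y$. Lumps and lump chains for $\alpha^2<0$ are studied in [5].

Airy function solutions go back to [6,7] for the CKdV equation, and Deng [8] obtained such decay modes for Eq. (1). However, Hornick, Pelinovsky and Schneider [9] proved that the classical Airy solitary waves of the CKdV equation are never square integrable, and identified this as a serious obstacle to their use. Localized axisymmetric solutions can be described by Riemann–Hilbert problems and Fredholm determinants [10,11]. To our knowledge, no smooth, non-axisymmetric, finite-energy solution of Eq. (1) on $\mathbb R\times\mathbb T$ has been given in closed form.

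Here we construct such solutions, depending on $N$ real numbers and $N$ trigonometric polynomials of any degree. The change of variables [1,3] and the Gram determinant formula [12,13] in Section 2.1 are known. Our contribution is the choice of the entries of the determinant and the global analysis, which leads to Theorems 1 and 2.

## 2. Derivation of the nonlinear transformation

### 2.1. The transformation

The function

$$u=2F_{xx},\qquad F=\ln\tau, \tag{3}$$

solves Eq. (1) whenever

$$F_{xt}+F_{xxxx}+6F_{xx}^2+\frac1{2t}F_x+\frac{3\alpha^2}{t^2}F_{yy}=0, \tag{4}$$

as one sees by applying $2\partial_x^2$. To solve (4), suppose that column vectors $\varphi,\psi$ and a square matrix $G$ satisfy

$$\begin{aligned}
&\alpha\varphi_y=t\varphi_{xx}-\tfrac{x}{12}\varphi,\qquad -\alpha\psi_y=t\psi_{xx}-\tfrac{x}{12}\psi,\qquad \varphi_t=-4\varphi_{xxx},\qquad \psi_t=-4\psi_{xxx},\\
&G_x=\varphi\psi^T,\qquad \alpha G_y=tW,\qquad G_t=-4Z,
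\end{aligned} \tag{5}$$

where $W=\varphi_x\psi^T-\varphi\psi_x^T$ and $Z=\varphi_{xx}\psi^T-\varphi_x\psi_x^T+\varphi\psi_{xx}^T$.

Put $\eta=y/\alpha$ and use the coordinates $x_1=x-t\eta^2/12$, $x_2=t\eta$, $x_3=-4t$. Then

$$\partial_1=\partial_x,\qquad \partial_2=\tfrac1t\partial_\eta+\tfrac\eta6\partial_x,\qquad -4\partial_3=\partial_t-\tfrac\eta t\partial_\eta-\tfrac{\eta^2}{12}\partial_x .$$

With $E=\exp(x\eta/12-t\eta^3/432)$ and $L=\partial_\eta-t\partial_x^2+x/12$, we have

$$E^{-1}(\partial_2-\partial_1^2)E=\tfrac1tL,\qquad -4E^{-1}(\partial_3-\partial_1^3)E=\partial_t+4\partial_x^3-\tfrac\eta tL .$$

By these identities and their images under $\eta\to-\eta$, the vectors $f=E\varphi$ and $g=E^{-1}\psi$ satisfy

$$\partial_2f=f_{xx},\qquad \partial_3f=f_{xxx},\qquad \partial_2g=-g_{xx},\qquad \partial_3g=g_{xxx}.$$

Moreover, $\partial_1G=fg^T$ and

$$\begin{aligned}
\partial_2G&=W+\tfrac\eta6\varphi\psi^T=f_xg^T-fg_x^T,\\
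\partial_3G&=Z+\tfrac\eta4W+\tfrac{\eta^2}{48}\varphi\psi^T=f_{xx}g^T-f_xg_x^T+fg_{xx}^T .
\end{aligned}$$

The Gram determinant theorem [12,13] states that, under these relations, $F=\ln\det G$ satisfies

$$\partial_1^4F+6(\partial_1^2F)^2+(3\partial_2^2-4\partial_1\partial_3)F=0 .$$

This is (4), because $3\partial_2^2-4\partial_1\partial_3=\partial_x\partial_t+\frac1{2t}\partial_x+\frac{3\alpha^2}{t^2}\partial_y^2$. We have shown:

**Lemma 1.** *If (5) holds, then $\tau=\det G$ gives a solution of (4), and hence of Eq. (1), wherever $\tau>0$.*

### 2.2. Airy solutions of the linear system

Throughout, we write

$$s=(12t)^{1/3},\quad X=\frac xs,\quad \varepsilon=\frac{12\alpha}s,\quad \kappa=\varepsilon|X|^{1/2}=\alpha\sqrt{\frac{12|x|}t},\quad \theta=\tfrac23|X|^{3/2}+\tfrac\pi4,$$

and $\langle X\rangle=1+|X|$. Let $H=\mathrm{Bi}+i\,\mathrm{Ai}$ and

$$K(X;\lambda,\mu)=\pi\left[\mathrm{Ai}(X-\lambda)H'(X-\mu)-\mathrm{Ai}'(X-\lambda)H(X-\mu)\right]. \tag{6}$$

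The Airy equation and its Wronskian give

$$K_X=\pi(\lambda-\mu)\,\mathrm{Ai}(X-\lambda)H(X-\mu),\qquad K(X;0,0)=1. \tag{7}$$

For constants $a\ne b$, the functions

$$\varphi^a=s^{-1}e^{-ay}\mathrm{Ai}(X-\varepsilon a),\qquad \psi^b=s^{-1}e^{by}H(X-\varepsilon b)$$

solve the first line of (5). Using $12t\varphi^a_{xx}=(x-12\alpha a)\varphi^a$ and the corresponding equation for $\psi^b$, we find

$$tW_x=\alpha(b-a)\varphi^a\psi^b,\qquad W_y=(b-a)W,\qquad (tW)_t=-4\alpha(b-a)Z .$$

The second line of (5) is therefore solved by

$$G=\frac{tW}{\alpha(b-a)}=-\frac{e^{(b-a)y}K(X;\varepsilon a,\varepsilon b)}{12\pi\alpha(b-a)}. \tag{8}$$

### 2.3. Uniform estimates

We take $a$ real and $b=a'+in$, where $a'$ is real and $n\ge1$ is an integer. With this choice, the decay of $\mathrm{Ai}$ cancels the leading growth of $H$ as $x\to+\infty$, and the shift $in$ damps the oscillating tail as $x\to-\infty$. Write $\nu=b-a$ and $K=K(X;\varepsilon a,\varepsilon b)$. All estimates are uniform for $t\ge t_0$, where $t_0>0$ is arbitrary.

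We use $H(z)=2e^{i\pi/6}\mathrm{Ai}(e^{2\pi i/3}z)$ and the expansions

$$\mathrm{Ai}(z)=\frac{e^{-\frac23z^{3/2}}}{2\sqrt\pi\,z^{1/4}}\left(1+O(z^{-3/2})\right),\qquad \frac{\mathrm{Ai}'(z)}{\mathrm{Ai}(z)}=-z^{1/2}+O(z^{-1}),$$

valid as $z\to\infty$ with $|\arg z|\le\pi-\delta$ [14, §§9.2, 9.7].

As $X\to+\infty$, they give

$$\pi\,\mathrm{Ai}(X-\varepsilon a)H(X-\varepsilon b)=\tfrac12X^{-1/2}e^{-\nu\kappa}\left(1+O(X^{-1/2})\right),$$

and the two factors have logarithmic derivatives $\mp X^{1/2}+O(X^{-1/2})$. By (6) and (7), for $X\ge0$,

$$e^{\nu\kappa}K=1+O(\langle X\rangle^{-1/2}),\quad e^{\nu\kappa}K_X=O(\varepsilon\langle X\rangle^{-1/2}),\quad e^{\nu\kappa}K_{XX}=O(\varepsilon\langle X\rangle^{-1}). \tag{9}$$

As $X\to-\infty$, they give, for any fixed complex $b$,

$$H(X-\varepsilon b)=\frac{e^{i\theta+ib\kappa}}{\sqrt\pi\,|X|^{1/4}}\left(1+O(|X|^{-1/2})\right),\qquad \frac{H'}{H}(X-\varepsilon b)=-i|X|^{1/2}+O(|X|^{-1/2}).$$

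On the real axis $\mathrm{Ai}=\operatorname{Im}H$. Hence, for $X\le0$,

$$\begin{aligned}
K&=e^{i\nu\kappa}\left(1+O(\langle X\rangle^{-1/2})\right),\qquad K_X=O(\varepsilon e^{-n\kappa}\langle X\rangle^{-1/2}),\\
K_{XX}&=\varepsilon\nu\,e^{2i\theta+i(a+b)\kappa}\left(1+O(\langle X\rangle^{-1/2})\right).
\end{aligned} \tag{10}$$

For bounded $X$, both (9) and (10) follow directly from (6) and (7).

### 2.4. Persistence of positivity

The next step uses the sign $\alpha^2>0$. Let $\tau$ be real-analytic near $(x_*,y_*,t_*)$, with $t_*>0$ and $\tau(\cdot,y_*,t_*)\not\equiv0$. Assume that, near this point and for $t$ on one side of $t_*$, the function $\tau$ is positive and $F=\ln\tau$ satisfies (4). We show that $\tau$ cannot vanish at the point.

Suppose it does, and translate so that $x_*=0$. By the Weierstrass preparation theorem, $\tau=pU$ for $x$ near $J=[-\delta,\delta]$ and $(y,t)$ near $(y_*,t_*)$. Here $U$ is analytic and nonvanishing. The factor $p$ is a real monic polynomial in $x$ of positive degree, with analytic coefficients. Its roots lie in $|z|<\delta/2$ and tend to $0$ as $(y,t)\to(y_*,t_*)$.

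For $t$ on the given side of $t_*$, $p$ has no real root. Let $z_1,\dots,z_r$ be its roots in the upper half-plane, and set

$$h(y,t)=\sum_j\operatorname{Im}z_j>0 .$$

This function is smooth in $y$, and $h(y_*,t)\to0$ as $t\to t_*$. Below, $c$ and $C$ denote positive constants independent of $(y,t)$.

For $|z|<\delta$, direct integration gives

$$\int_J\ln|x-z|\,dx=\pi|\operatorname{Im}z|+\operatorname{Re}\left[(\delta-z)\ln(\delta-z)+(\delta+z)\ln(\delta+z)-2\delta\right].$$

The bracket is holomorphic in $z$, so by the residue theorem its sum over all roots of $p$ is analytic near $(y_*,t_*)$. Thus $\int_JF\,dx-2\pi h$ extends analytically to a full neighbourhood of $(y_*,t_*)$.

Now integrate (4) over $J$. The terms $F_{xt}$, $F_{xxxx}$ and $F_x$ give boundary values at $x=\pm\delta$, which are bounded. Therefore

$$h_{yy}\le C-c\int_JF_{xx}^2\,dx. \tag{11}$$

Next, $p_x/p=2\operatorname{Re}\sum_j(x-z_j)^{-1}$, so residues give

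$$\int_{\mathbb R}\Big(\frac{p_x}p\Big)^2dx=4\pi\sum_{j,l}\frac{\operatorname{Im}z_j+\operatorname{Im}z_l}{|z_j-\bar z_l|^2}\ge\frac{2\pi}h .$$

The part of this integral outside $J$ is bounded, and so are $U_x/U$ and $F_x|_{x=\delta}$. By the Poincaré inequality,

$$\frac1h\le C\Big(1+\int_JF_x^2\,dx\Big)\le C'\Big(1+\int_JF_{xx}^2\,dx\Big).$$

With new constants, (11) becomes $h_{yy}\le C-c/h$ on a fixed interval $|y-y_*|\le\delta_1$.

Take $t$ so close to $t_*$ that $h(y_*,t)<\delta_1^2$. Then $h+(y-y_*)^2$ attains its minimum at an interior point $y_1$, where $h_{yy}\ge-2$. Hence

$$h(y_*,t)\ge h(y_1,t)\ge \frac c{C+2},$$

which contradicts $h(y_*,t)\to0$. This proves:

**Lemma 2.** *Under the assumptions of this subsection, $\tau(x_*,y_*,t_*)>0$.*

## 3. 1-Decay mode solution

We first describe the case $N=1$ of Theorems 1 and 2, which are proved in Section 4. Let

$$\rho(y)=1+\operatorname{Re}\sum_{n=1}^d\beta_ne^{iny}$$

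be any positive trigonometric polynomial with mean 1. The 1-decay mode is

$$u=2\partial_x^2\ln\Big[1+\operatorname{Re}\sum_{n=1}^d\beta_ne^{iny}K(X;0,i\varepsilon n)\Big]. \tag{12}$$

Theorem 1 requires $1+\operatorname{Re}\sum\beta_ne^{iny-n\kappa}>0$ for $\kappa\ge0$. This function is the harmonic extension of $\rho$ to the unit disc, so the requirement holds. Thus (12) is a real-analytic solution for all $t>0$, and its energy is the Szegő integral

$$\mathcal E=-\frac13\int_0^{2\pi}\ln\rho(y)\,dy. \tag{13}$$

Every positive energy occurs. Indeed, (13) tends to infinity for the normalized powers of $2+\cos y$, and it varies continuously along the segment from any $\rho$ to $1$.

For example, $\rho=1+\beta\cos ny$ with $0<\beta<1$ has $\mathcal E=\frac{2\pi}3\ln\frac2{1+\sqrt{1-\beta^2}}$. For $x\le0$ and $t\ge t_0$,

$$u=-\frac{2\alpha n\beta}{t}\,\frac{\cos\left(\frac43|X|^{3/2}+ny\right)}{e^{n\kappa}+\beta\cos ny}+O\Big(\frac{e^{-\kappa}}{t\langle X\rangle^{1/2}}\Big).$$

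This is a decaying spiral wave with $n$ arms.

## 4. N-Decay mode solution

### 4.1. Construction

Choose distinct real numbers $a_1,\dots,a_N$ and trigonometric polynomials

$$\rho_l(y)=1+\operatorname{Re}\sum_{n=1}^d\beta_{ln}e^{iny},\qquad l=1,\dots,N.$$

Put $\nu_{jln}=a_l-a_j+in$, and define

$$\tau=\det M,\qquad M_{jl}=\delta_{jl}+\operatorname{Re}\sum_{n=1}^d\frac{in\beta_{ln}}{\nu_{jln}}\,e^{iny}K\big(X;\varepsilon a_j,\varepsilon(a_l+in)\big). \tag{14}$$

By (8), system (5) is satisfied by

$$\varphi_j=\varphi^{a_j},\qquad \psi_l=-12\pi\alpha\operatorname{Re}\sum_nin\beta_{ln}\psi^{a_l+in},\qquad G_{jl}=e^{(a_l-a_j)y}M_{jl}.$$

Since $\det G=\det M$, Lemma 1 applies to $\tau$. This function is real-analytic and $2\pi$-periodic in $y$.

Its behaviour is governed by an elementary determinant, defined for $\kappa\ge0$ by

$$D(y,\kappa)=\det\Omega,\qquad \Omega_{jl}(y,\kappa)=\delta_{jl}+\operatorname{Re}\sum_{n=1}^d\frac{in\beta_{ln}}{\nu_{jln}}\,e^{iny+i\nu_{jln}\kappa}. \tag{15}$$

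Note that $\Omega=I+O(e^{-\kappa})$. With $\Lambda=\operatorname{diag}(e^{a_j\kappa})$, estimates (9) and (10) give

$$\begin{aligned}
M&=\Omega(y,\kappa)+O(\langle X\rangle^{-1/2}),&&X\le0,\\
\Lambda^{-1}M\Lambda&=\Omega(y-\kappa,0)+O(\langle X\rangle^{-1/2}),&&X\ge0.
\end{aligned} \tag{16}$$

Let $D^\sharp$ denote $D(y,\kappa)$ for $X\le0$ and $D(y-\kappa,0)$ for $X\ge0$. Then

$$\tau-D^\sharp=O(\langle X\rangle^{-1/2}), \tag{17}$$

uniformly for $t\ge t_0$ and bounded $\beta_{ln}$. For bounded $X$, both $\tau$ and $D^\sharp$ tend uniformly to $D(y,0)$ as $t\to\infty$, because $\varepsilon\to0$ and $K\to1$. Together with (17), this yields

$$\sup_{x,y}|\tau-D^\sharp|\to0\qquad(t\to\infty). \tag{18}$$

### 4.2. Regularity

Suppose first that $D(y,0)>0$ for all $y$. By (17), $\tau$ has a positive lower bound for large $|x|$, locally uniformly in $t$ and the $\beta_{ln}$. Hence the set

$$\mathcal T=\{t>0:\ \tau(\cdot,\cdot,t)>0\text{ on }\mathbb R\times\mathbb T\}$$

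is open. By Lemma 2, no component of $\mathcal T$ has an endpoint in $(0,\infty)$. So $\mathcal T$ is either empty or all of $(0,\infty)$.

Now suppose that $D>0$ on $\mathbb T\times[0,\infty)$. Then $\inf D>0$, and (18) gives a positive lower bound for $\tau$ at all large times. Therefore $\mathcal T=(0,\infty)$. By compactness and the bound for large $|x|$, $\tau$ has a positive lower bound on each region $t\ge t_0$.

Conversely, suppose that $\inf_{x,y}\tau>0$ at one time. Letting $x\to+\infty$ in (17) gives $D(y,0)>0$ for all $y$. By the bound for large $|x|$ and compactness, both properties persist under small changes of the $\beta_{ln}$. For all these nearby coefficients $\mathcal T=(0,\infty)$, and (18) then gives $D\ge0$.

It remains to exclude a zero of $D$. At a fixed point $(y,\kappa)$, $D$ is real-affine in each vector $\beta_l=(\beta_{l1},\dots,\beta_{ld})$, since $\beta_l$ enters only column $l$. An affine function that is nonnegative on a ball and zero at its centre vanishes identically. Applying this successively to $\beta_1,\dots,\beta_N$, we see that a zero of $D$ would persist for all nearby coefficients. As $D$ is a polynomial in their real and imaginary parts, it would persist for all coefficients. But $D=1$ when all coefficients vanish. We have proved:

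**Theorem 1.** *For the determinant (14), the following are equivalent:*

*(a) $D(y,\kappa)>0$ for all $y\in\mathbb T$ and $\kappa\ge0$;*

*(b) $\inf_{x,y}\tau(x,y,t)>0$ for some $t>0$;*

*(c) $\inf\{\tau(x,y,t):x\in\mathbb R,\ y\in\mathbb T,\ t\ge t_0\}>0$ for every $t_0>0$.*

*When they hold, $u=2(\ln\tau)_{xx}$ is a real-analytic solution of Eq. (1) on $\mathbb R\times\mathbb T\times(0,\infty)$.*

Condition (a) is easy to meet. It holds if $\sum_{l,n}|\beta_{ln}|<1$, because each row of $\Omega-I$ then has absolute sum less than 1.

It also holds for arbitrary positive $\rho_1,\dots,\rho_N$ once the $a_l$ are far enough apart. Indeed, the diagonal entries of $\Omega$ are the harmonic extensions of the $\rho_l$, and the other entries are $O(|a_l-a_j|^{-1})$. Thus any $N$ modes of the form (12), however large, can be superposed.

### 4.3. Decay

Assume (a) from now on, and define

$$S(y,\kappa)=\operatorname{tr}(\Omega^{-1}B),\qquad B_{jl}=e^{i(a_j+a_l)\kappa}\sum_{n=1}^din\beta_{ln}e^{iny-n\kappa}. \tag{19}$$

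Then $S=O(e^{-\kappa})$. Differentiating $\ln\det M$ twice gives

$$u=\frac2{s^2}\Big[\operatorname{tr}(M^{-1}M_{XX})-\operatorname{tr}\big((M^{-1}M_X)^2\big)\Big].$$

For $X\le0$, (16) and Theorem 1(c) give $M^{-1}=\Omega^{-1}+O(\langle X\rangle^{-1/2})$, while (10) gives

$$M_X=O(\varepsilon e^{-\kappa}\langle X\rangle^{-1/2}),\qquad M_{XX}=\varepsilon\operatorname{Re}(e^{2i\theta}B)+O(\varepsilon e^{-\kappa}\langle X\rangle^{-1/2}).$$

For $X\ge0$, conjugate $M$, $M_X$ and $M_{XX}$ by $\Lambda$, which leaves the traces unchanged. The inverse of $\Lambda^{-1}M\Lambda$ is bounded, so both traces are $O(\varepsilon\langle X\rangle^{-1})$ by (9).

Since $\varepsilon/s^2=\alpha/t$, we obtain, uniformly for $t\ge t_0$,

$$u=\begin{cases}\dfrac{2\alpha}t\operatorname{Re}\big[e^{2i\theta}S(y,\kappa)\big]+O\big(t^{-1}e^{-\kappa}\langle X\rangle^{-1/2}\big),&x\le0,\\[2mm] O\big(t^{-1}\langle X\rangle^{-1}\big),&x\ge0.\end{cases} \tag{20}$$

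In particular, $\sup|u|\le C/t$. For a lower bound, fix $\kappa>0$ and let $t\to\infty$ with $X=-(\kappa/\varepsilon)^2$. A unit change in $X$ changes $\kappa$ by $o(1)$, while $e^{2i\theta}$ runs over the whole unit circle. Hence

$$\liminf_{t\to\infty}\ t\sup_{x,y}|u|\ge2\alpha\sup|S|. \tag{21}$$

To identify the leading term as a linear wave, define a real function $w\in L^2(\mathbb R\times\mathbb T)$ through $\hat w=\int e^{-i\xi x}w\,dx$ by

$$\hat w(\xi,y)=2\alpha\sqrt{3\pi\xi}\;e^{-3\pi i/4}\,\overline{S(y,6\alpha\xi)},\qquad \xi>0. \tag{22}$$

For every real $w\in L^2$, stationary phase gives, with $\xi_0=\sqrt{|x|/(3t)}$,

$$e^{-t\partial_x^3}w=\mathbf 1_{x<0}\,(3\pi t\xi_0)^{-1/2}\operatorname{Re}\big[\hat w(\xi_0,y)e^{-2it\xi_0^3+i\pi/4}\big]+o_{L^2}(1).$$

This is classical for smooth $\hat w$ compactly supported in $\xi\neq0$. It extends by density, because the first term on the right has norm at most $\sqrt2\,\|w\|_{L^2}$.

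Now $\kappa=6\alpha\xi_0$ and $2\theta=2t\xi_0^3+\pi/2$. So, for the choice (22), that term equals $\sqrt t$ times the leading term of (20). The remainder in (20), multiplied by $\sqrt t$, has squared $L^2$ norm at most

$$Ct^{-2/3}\Big(1+\int_0^\infty\frac{e^{-2\varepsilon\sqrt r}}{1+r}\,dr\Big)=O(t^{-2/3}\ln t).$$

Consequently

$$\big\|\sqrt t\,u(t)-e^{-t\partial_x^3}w\big\|_{L^2(\mathbb R\times\mathbb T)}\to0\qquad(t\to\infty). \tag{23}$$

### 4.4. Energy

By (20), $|u|\le C/(1+|x|)$ on compact time intervals. Hence $\mathcal E(t)$ is finite and continuous. Put $m(x,t)=\int_{\mathbb T}F\,dy$. Integrating (4) over $\mathbb T$ gives

$$(\sqrt t\,m_x)_t+\sqrt t\,m_{xxxx}+\tfrac32\sqrt t\int_{\mathbb T}u^2\,dy=0. \tag{24}$$

By (17) and (20), locally uniformly in $t$,

$$m\to0\ \ (x\to-\infty),\qquad m\to m_+:=\int_{\mathbb T}\ln D(y,0)\,dy\ \ (x\to+\infty),$$

and $m_{xx}\to0$ as $|x|\to\infty$.

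Multiply (24) by a smooth cutoff that equals 1 for $|x|\le R$, vanishes for $|x|\ge R+1$, and has derivatives bounded independently of $R$. Integrate over $\mathbb R\times[t_1,t_2]$, integrate by parts in $x$, and let $R\to\infty$. The result is

$$(\sqrt{t_2}-\sqrt{t_1})\,m_++\frac32\int_{t_1}^{t_2}t^{-1/2}\mathcal E(t)\,dt=0 .$$

Differentiation in $t_2$ gives $\mathcal E=-m_+/3$.

### 4.5. Independence of the parameters

By (22) and (23), $u$ determines $S$. Suppose that two sets of parameters give the same $u$. Adding a mode with $\rho_l\equiv1$ changes neither $\tau$ nor $D$, so we may assume that both sets have the same $a_l$.

For large $\kappa$, the Neumann series for $\Omega^{-1}$ gives $S=\sum_{n\ge1}e^{-n\kappa}S_n$. Each $S_n$ is a finite sum of exponentials $e^{i(ky+\omega\kappa)}$ with $k,\omega$ real, and

$$S_n=in\,e^{iny}\sum_l\beta_{ln}e^{2ia_l\kappa}+(\text{terms involving only the }\beta_{lk}\text{ with }k<n).$$

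Such a finite sum tends to zero as $\kappa\to\infty$ for every $y$ only if it vanishes identically. Since the $a_l$ are distinct, induction on $n$ shows that the two sets of coefficients coincide.

The same expansion shows that $S$ is nonzero and depends on $y$ as soon as some $\beta_{ln}\ne0$: consider the least such $n$. Collecting Sections 4.3–4.5, we arrive at:

**Theorem 2.** *Assume condition (a) of Theorem 1, and that no $\rho_l$ is identically 1. The $N$-decay mode solution $u=2(\ln\det M)_{xx}$ has the following properties.*

*(i) For every $t>0$,*

$$t\int_{\mathbb T}\int_{\mathbb R}u^2\,dx\,dy=-\frac13\int_0^{2\pi}\ln D(y,0)\,dy .$$

*(ii) It has the uniform asymptotic form (20). There are constants $c,C>0$ such that $c/t\le\sup_{x,y}|u|\le C/t$ for all large $t$.*

*(iii) It scatters in the sense of (23), with the explicit asymptotic state (22).*

*(iv) It is not axisymmetric, and it determines $N$ and the pairs $(a_l,\rho_l)$ up to order.*

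## 5. Conclusion

Formula (14) gives $N$-decay mode solutions of the CKP equation for every $N$. They decay at the same rate $1/t$ as the modes of [2], but they need no background, have finite energy, and vary periodically with the angle. Their regularity, energy and long-time behaviour are determined by the elementary matrices in (15) and (19), with no smallness assumption.

The construction and Lemma 2 both use $\alpha^2>0$. We make no claim for $\alpha^2<0$ or for the CKdV equation.
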